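\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\C}{\mathbb C}\newcommand{\R}{\mathbb R}\newcommand{\Z}{\mathbb Z}
\newcommand{\bP}{\mathbb P}\newcommand{\bS}{\mathbb S}\newcommand{\1}{\mathbf 1}
\newcommand{\g}{\mathfrak g}\newcommand{\h}{\mathfrak h}
\newcommand{\fa}{\mathfrak a}\newcommand{\fb}{\mathfrak b}\newcommand{\fc}{\mathfrak c}
\newcommand{\fk}{\mathfrak k}\newcommand{\fl}{\mathfrak l}\newcommand{\fn}{\mathfrak n}
\newcommand{\fp}{\mathfrak p}\newcommand{\fu}{\mathfrak u}
\newcommand{\gl}{\mathfrak{gl}}\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\cA}{\mathcal A}\newcommand{\cB}{\mathcal B}\newcommand{\cC}{\mathcal C}
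\newcommand{\cD}{\mathcal D}\newcommand{\cE}{\mathcal E}\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}\newcommand{\cI}{\mathcal I}\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}\newcommand{\cN}{\mathcal N}\newcommand{\cO}{\mathcal O}
\newcommand{\cQ}{\mathcal Q}\newcommand{\cR}{\mathcal R}\newcommand{\cS}{\mathcal S}
\newcommand{\cW}{\mathcal W}
\DeclareMathOperator{\GL}{GL}\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Hom}{Hom}\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Mult}{Mult}\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\rk}{rk}\DeclareMathOperator{\pr}{pr}

\begin{document}

\title{Borel--Weil--Bott Theory for Root Graded Banach--Lie Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the higher sheaf cohomology of homogeneous holomorphic Banach bundles on the flag manifolds $G/P$ of weakly root graded Banach--Lie groups. Below a critical degree, every cohomology group has only finitely many weights. If $G/P$ is simply connected, a spectral sequence relates these groups to derived Zuckerman modules, and the first non-zero group is such a module. For root graded groups with an irreducible root system the critical degree is at least the rank, and in type $A$ this bound is sharp. For $\GL_n(A)$, where $A$ has unital matrix subalgebras of arbitrarily large size, all degrees are covered. We derive Bott's theorem below the rank for groups of continuous maps into a simple Lie group, and a Borel--Weil--Bott theorem in all degrees for the Grassmannian of a Hilbert space.
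\end{abstract}

\section*{Introduction}

Let $\g$ be a weakly $\Delta$-graded complex Banach--Lie algebra. Thus $\g$ contains the semisimple Lie algebra $\g_\Delta$ with root system $\Delta$, and it is a finite sum of weight spaces for a Cartan subalgebra $\h\subseteq\g_\Delta$. The basic examples belong to the groups $\GL_n(A)$, $A$ a unital Banach algebra, and $C(X,G_\Delta)$, $X$ a compact space. For a group $G$ with Lie algebra $\g$, M\"uller, Neeb and Sepp\"anen \cite{MNS09} introduced the flag manifolds $M=G/P$ and studied the sheaf $\cE$ of holomorphic sections attached to a holomorphic Banach representation $E$ of $P$, trivial on the unipotent radical. They found that $H^0(M,\cE)$ behaves as if $M$ were compact. It has finitely many weights, and for simply connected $G$ and connected $P$ it is the $\g_\Delta$-finite part of a coinduced module. For groups over commutative Banach algebras, the line bundles with non-zero sections were then determined in \cite{NS11}. An algebraic theory of modules with bounded weights was developed in \cite{MaNS18}.

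The second half of the classical theory is Bott's computation of the higher cohomology \cite{Bo57}. It has been extended to Kac--Moody groups \cite{Ku02} and to direct limit groups \cite{DPW02}, whose flag varieties are unions of compact ones. For Banach manifolds the closest results known to us are Lempert's on projective spaces \cite{Le98} and the computation by Lempert and Zhang of $H^{0,1}$ for the loop space of $\bP^1$ \cite{LZ04}. The usual tools are missing here: $M$ need not be locally compact, and on Banach spaces the $\bar\partial$-equation may fail to be locally solvable \cite{Pa00}.

This paper develops a Bott theory for all weakly root graded groups. All cohomology is ordinary sheaf cohomology, and we make no assumption on the geometry of the Banach spaces. To each parabolic subalgebra we attach a \emph{critical degree} $r\geq1$. If $\Delta$ is irreducible and $\g$ is $\Delta$-graded or equal to $\gl_n(A)$, then $r\geq\rk\Delta$. Our main result (Theorem~\ref{thm:main}) says that, for every holomorphic Banach representation $E$ of $P$ and every $q<r$, the space $H^q(M,\cE)$ is a finite sum of weight spaces. It also compares this space with the $q$-th derived Zuckerman module $Z^q(E)$ of the coinduced module. Let $Y\subseteq M$ be the compact flag manifold of $\g_\Delta$ and let $\Phi$ be the homotopy fibre of this inclusion. For simply connected $M$ there is a spectral sequence
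$$H^j\big(\Phi,H^p(M,\cE)\big)\ \Longrightarrow\ Z^{p+j}(E)\qquad(p+j<r).$$
In particular, in this range the first non-zero cohomology group is the first non-zero Zuckerman module. For $q=0$ we recover the description of the sections in \cite{MNS09}. In type $A$, finiteness can fail in degree $\rk\Delta$ (Example~\ref{ex:sharp}). On the other hand, many operator groups have gradings of arbitrarily large rank, and then the theorem covers every degree (Corollary~\ref{cor:all}).

We make this explicit for both families of examples. For $G=C(X,G_\Delta)_0$ with $G_\Delta$ simple, a character of a Borel subgroup determines an $\h^*$-valued measure $\lambda$ on $X$. Below the rank, the line bundle has no cohomology unless $\lambda=\sum_i(w_i\cdot\nu_i)\delta_{t_i}$ is a finite sum with dominant integral $\nu_i$. For the natural line bundle with this measure,
$$H^q(M,\cL)\cong V(\nu_1)\otimes\cdots\otimes V(\nu_k)\otimes H^{q-\ell}(M,\cO),\qquad \ell=\sum_i\ell(w_i),$$
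and $\g$ acts trivially on the last factor (Theorem~\ref{thm:maps}). For $G=\GL(H)$, $H$ a separable Hilbert space, we consider the Grassmannian $M$ of closed subspaces of infinite dimension and codimension. We show that $H^q(M,\cO)=0$ for all $q>0$. We then determine the cohomology, in all degrees, of the bundle attached to any irreducible strongly continuous unitary representation of the unitary stabilizer (Theorem~\ref{thm:hilbert}).

The proof has two steps. In Section~\ref{sec:2} we study germs of sections along $Y$. Each Schubert cell of small dimension is fixed pointwise by a suitable one-parameter group. A Fourier multiplier for this group annihilates the contribution of the cell, and this reduces the cohomology along $Y$ to a complex of Banach spaces. In Section~\ref{sec:3} we move $Y$ by elements of $G$. A Neumann series in that complex shows that the cohomology does not change, and the rest is topology.

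Several ideas are borrowed. The cell filtration is a compactly supported form of Kempf's Cousin complex \cite{Ke78}. Moving $Y$ is the double fibration method of integral geometry (cf.\ \cite{Bu83}). In algebraic geometry, the influence of topology on the cohomology of formal neighborhoods is known from Ogus and Faltings \cite{Og73,Fa81}. Section~\ref{sec:4} uses Aron--Berner extension \cite{AB78} and the wall-crossing arguments of Demazure and Jantzen \cite{De76,Ja03}. Section~\ref{sec:5} uses invariant theory as in \cite{LQ84}. The two appendices adapt familiar arguments to our setting.

Two problems are left open. We do not determine the cohomology in degrees $\geq r$ for general $G$, and for mapping groups we give no closed formula for the factor $H^*(M,\cO)$.

\section{Flag manifolds and the critical degree}\label{sec:1}

In this section we fix notation and define the Zuckerman modules and the critical degree.

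\subsection*{Flag manifolds and homogeneous bundles}

Let $G$ be a connected Banach--Lie group whose Lie algebra $\g=\g_0\oplus\bigoplus_{\alpha\in\cR}\g_\alpha$ is weakly $\Delta$-graded. Fix an element $x$ in the real span $\h_\R$ of the coroots. Let $\fn$, $\fl$, $\fu$ be the sums of the eigenspaces of $\ad x$ for positive, zero and negative eigenvalues, and let $\cN\subseteq\cR$ be the set of weights of $\fn$. A subscript $\Delta$ denotes intersection with $\g_\Delta$. Put $\fp=\fl+\fu$ and let $P$ be an open subgroup of $N_G(\fp)$. Then $M=G/P$ is a metrizable complex Banach manifold with base point $o$. We use the following facts from \cite[Prop.~1.12, Lemmas~3.2 and~2.7]{MNS09}.
\begin{description}
\item[\rm(F1)] The map $\fn\to M$, $z\mapsto\exp(z)o$, is biholomorphic onto an open subset.
\item[\rm(F2)] A holomorphic Banach representation $(\rho,E)$ of $P$ is the direct sum of finitely many $\h$-weight spaces. We write $\wt(E)$ for its set of weights.
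\item[\rm(F3)] A $\g_\Delta$-module which is a finite sum of weight spaces is a direct sum of finite dimensional simple modules from finitely many isomorphism classes. We call such a module \emph{of finite type}.
\end{description}

Let $G_\Delta$ be the simply connected group with Lie algebra $\g_\Delta$. Let $K\subseteq G_\Delta$ be a compact real form whose maximal torus $T$ has Lie algebra $i\h_\R$. The orbit
$$Y=G_\Delta\,o=K/K_0$$
is a compact flag manifold. Here $K_0$ is connected, and its complexified Lie algebra is $\fl_\Delta$. Choose a positive system $\Delta^+$ for which $x$ is dominant. We write $\varpi_j$ and $\check\varpi_j$ for the fundamental weights and coweights, and $V(\nu)$ for the simple module of dominant integral highest weight $\nu$. Let $B\subseteq G_\Delta$ be the Borel subgroup of the \emph{negative} roots.

Let $\cW^P$ be the set of minimal length coset representatives in the Weyl group $\cW$. Then $Y$ is the union of the Schubert cells $C_w=Bwo$, $w\in\cW^P$. In the chart
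\begin{equation}\label{eq:chart}
\Ad(w)\fn\to M,\qquad z\mapsto\exp(z)wo,
\end{equation}
the cell $C_w$ is the $\ell(w)$-dimensional subspace $\fc_w\subseteq\g_\Delta$ spanned by the root vectors for $-\Delta^+\cap w\Delta^+$.

From now on $(\rho,E)$ is any holomorphic Banach representation of $P$, and $\cE$ is the sheaf of holomorphic sections of $G\times_PE$. Local sections are functions on open subsets of $G$ with $f(gp)=\rho(p)^{-1}f(g)$. The Lie algebra $\g$ acts by sheaf endomorphisms,
$$(\xi f)(g)=\tfrac{d}{dt}\big|_{t=0}f(\exp(-t\xi)g),$$
and hence on all cohomology groups. For a subset $S\subseteq M$, we write $H^q(S,\cE)$ for the cohomology of the \emph{topological} restriction $\cE|_S$, whose sections are germs along $S$. For a Banach space $F$, the sheaf of $F$-valued holomorphic functions is denoted by $\cO^F$.

In the chart \eqref{eq:chart}, sections are $E$-valued functions. The homogeneous polynomials of degree $m$ have weights of the form
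\begin{equation}\label{eq:weights}
w(\mu-\beta_1-\cdots-\beta_m),\qquad \mu\in\wt(E),\ \beta_i\in\cN.
\end{equation}

\begin{definition}
Let $V_E$ be the sum of the $\h$-weight spaces in the stalk $\cE_o$. By \eqref{eq:weights}, this is the space of continuous polynomials $\fn\to E$, and each weight space is a Banach space of polynomials of bounded degree. Taylor expansion identifies $V_E$ with the $\h$-finite part of the coinduced module $\Hom_\fp(U(\g),E)_c$ of \cite{MNS09}. Its \emph{derived Zuckerman modules} (cf.\ \cite{KV95}) are
$$Z^q(E)=\bigoplus_\nu V(\nu)\otimes H^q\big(\g_\Delta,\fl_\Delta;\Hom(V(\nu),V_E)\big).$$
Thus $Z^0(E)$ is the space of $\g_\Delta$-finite vectors in $V_E$.
\end{definition}

\subsection*{The critical degree}

\begin{definition}
An element $y\in\h_\R$ is \emph{adapted} to $w\in\cW^P$ if
\begin{description}
\item[\rm(A1)] $[y,\fc_w]=0$,
\item[\rm(A2)] $(w\beta)(y)\geq0$ for all $\beta\in\cN$,
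\item[\rm(A3)] $\varpi_j(y)>0$ for all $j$.
\end{description}
The \emph{critical degree} $r$ is the least length of an element of $\cW^P$ to which no $y$ is adapted, or $\infty$ if there is no such element.
\end{definition}

\begin{lemma}\label{lem:rank}
\begin{description}
\item[\rm(a)] We always have $r\geq1$.
\item[\rm(b)] Assume that every element of $\cR$ is a real multiple of a root. Let $J$ be a set of simple roots meeting each irreducible component of $\Delta$. If a reduced word for $w\in\cW^P$ contains no reflection from $J$, then $y=\sum_{j\in J}\check\varpi_j$ is adapted to $w$, and $wy=y$. In particular, $r$ is at least the smallest rank of an irreducible component.
\end{description}
\end{lemma}

\begin{proof}
We use that $\varpi_i(\check\varpi_j)$ is positive if $i$ and $j$ belong to the same component, and zero otherwise.

(a) For small $\varepsilon>0$, the element $x+\varepsilon\sum_j\check\varpi_j$ is adapted to $w=1$.

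(b) Clearly $wy=y$ and (A3) holds. The roots of $\fc_w$ are combinations of simple roots outside $J$, which gives (A1). Every $\beta\in\cN$ is a positive multiple of a positive root, which gives (A2).
\end{proof}

\section{Cohomology along the compact orbit}\label{sec:2}

In this section we show that, for $q<r$, the group $H^q(Y,\cE)$ is computed by a complex of Banach spaces and equals $Z^q(E)$.

\subsection*{A resolution and its multipliers}

\begin{definition}
Let $S\subseteq Y$ be a submanifold. Let $\cD_S^k$ be the sheaf on $S\times M$ of smooth sections $\omega(s,m)$ of $\Lambda^kT^*S\boxtimes(G\times_PE)$ which are holomorphic in $m$. Let $d$ be the exterior derivative in $s$. By the Poincar\'e Lemma with parameters, $\cD_S^\bullet$ is a resolution of $\pr_M^{-1}\cE$. Its restriction $\cA_S^\bullet$ to the diagonal copy of $S$ is therefore a resolution of $\cE|_S$ by $C_S^\infty$-modules, hence by $c$-soft sheaves. In particular
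$$C^\bullet=\Gamma(Y,\cA_Y^\bullet)$$
computes $H^*(Y,\cE)$.
\end{definition}

The group $K$ acts on $C^\bullet$ by moving both variables. The derived action differs from the action of $\g_\Delta$ in the variable $m$ by a Lie derivative in $s$. By Cartan's formula, the two actions agree on $H^*(Y,\cE)$.

\begin{remark}[Multipliers]\label{rem:mult}
Let $K'$ be $T$ or $K$, and let $S\subseteq Y$ be locally closed and $K'$-invariant. Since $Y\times M$ is metrizable, an element of $\Gamma_c(S,\cA_Y^k|_S)$ is represented by a form $\omega$ on an open neighborhood of the diagonal copy of $S$. As $K'$ is compact, we may take this neighborhood to be invariant.

A bounded function $\phi$ on the unitary dual $\widehat{K'}$ is the Fourier transform of a central distribution on $K'$. Applying this distribution to the smooth function $k\mapsto(k\omega)(s,m)$ gives a form $\phi\cdot\omega$ on the same neighborhood. It is again smooth, and holomorphic in $m$. Its germ at a point depends only on the germs of $\omega$ along the orbit of that point.

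We thus obtain a unital action of the algebra $\ell^\infty(\widehat{K'})$. It commutes with $d$, with restriction and with extension by zero. The indicator function of a point of $\widehat{K'}$ acts as the isotypic projection. In the same way $\ell^\infty(\widehat T)$ acts on $\Gamma_c(C_w,\cA_{C_w}^\bullet)$, compatibly with the pullback of forms to $C_w$. We identify $\widehat T$ with the weight lattice.
\end{remark}

\subsection*{Finiteness}

\begin{lemma}\label{lem:cell}
$H_c^q(C_w,\cE)=0$ for $q<\ell(w)$.
\end{lemma}

\begin{proof}
Use the chart \eqref{eq:chart} and choose a closed complement of $\fc_w$. Then $\cE|_{C_w}$ is the direct limit of the sheaves $\cO^F$ on $\fc_w$, where $F$ runs through the spaces of bounded holomorphic $E$-valued functions on small balls in the complement. Cohomology with compact supports commutes with direct limits. So it suffices to show that $H^q_c(\C^k,\cO^F)=0$ for $q<k$ and every Banach space $F$.

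We use induction on $k$. Let $p\colon\C^k\to\C^{k-1}$ be the projection. By Laurent expansion, the projection $\C^{k-1}\times\bP^1\to\C^{k-1}$ sends $\cO^F$ to $\cO^F$, with no higher direct images. Hence $R^jp_!\cO^F=0$ for $j\neq1$, and $R^1p_!\cO^F$ is the sheaf of germs along $\C^{k-1}\times\{\infty\}$ modulo those independent of the last variable. This is again a direct limit of sheaves $\cO^{F'}$. The Leray spectral sequence completes the induction.
\end{proof}

\begin{proposition}\label{prop:finite}
Let $q<r$. For each $w\in\cW^P$ with $\ell(w)\leq q$, choose an adapted element $y_w$ and put $c_w=\max\{(w\mu)(y_w):\mu\in\wt(E)\}$. Then $H^q(Y,\cE)$ is of finite type, and each of its weights $\nu$ satisfies $\nu(y_w)\leq c_w$ for at least one such $w$.
\end{proposition}

\begin{proof}
Let
$$D=\{\nu\in\widehat T:\ \nu(y_w)>c_w\text{ for all }w\in\cW^P\text{ with }\ell(w)\leq q\}.$$
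We claim that the multiplier $1_D$ annihilates $H^q(Y,\cE)$.

Filter $Y$ by the closed unions of the cells of dimension at most $k$. The long exact sequences for this filtration give a finite filtration of $H^q(Y,\cE)$ whose quotients are subquotients of the spaces $\bigoplus_{\ell(w)=k}H^q_c(C_w,\cE)$. By Remark~\ref{rem:mult}, these sequences are compatible with multipliers. As $1_D$ is idempotent, it suffices to show that it annihilates each $H^q_c(C_w,\cE)$. For $\ell(w)>q$ this group vanishes by Lemma~\ref{lem:cell}.

Let $\ell(w)\leq q$. The pullback $\cA_Y^\bullet|_{C_w}\to\cA_{C_w}^\bullet$ is a map of $c$-soft resolutions of the same sheaf, so we may compute with $\cA_{C_w}^\bullet$. Let $\omega\in\Gamma_c(C_w,\cA^k_{C_w})$ have weight $\nu$. By (A1), the group $\exp(i\R y_w)$ fixes $C_w$ pointwise. Hence, for every $s\in C_w$, each Taylor coefficient of $\omega(s,\cdot)$ at $s$ lies in the $\nu(y_w)$-eigenspace of $y_w$. By \eqref{eq:weights} and (A2), all eigenvalues of $y_w$ on polynomials are at most $c_w$. So $\omega=0$ if $\nu\in D$. It follows that, for arbitrary $\omega$, all Fourier components of $1_D\cdot\omega$ vanish. This proves the claim.

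The normalizer of $T$ in $K$ acts on $C^\bullet$ and conjugates $1_D$ into the multipliers $1_{wD}$, $w\in\cW$. These therefore annihilate $H^q(Y,\cE)$ as well. By (A3), $D$ contains all but finitely many dominant weights, so that $\Lambda=\widehat T\setminus\cW D$ is finite. Now $1_\Lambda=\prod_{w\in\cW}(1-1_{wD})$ acts as the identity on $H^q(Y,\cE)$. Thus this space is the sum of its weight spaces for the weights in $\Lambda$, and (F3) applies.
\end{proof}

\subsection*{Reduction to a complex of Banach spaces}

Let $\Pi_\nu$ be the projection of $C^\bullet$ onto its $V(\nu)$-isotypic part, and let $\gamma_\nu\geq0$ be the eigenvalue of the Casimir operator $\Omega$ on $V(\nu)$. For $R>0$ put $\Pi=\sum_{\gamma_\nu\leq R}\Pi_\nu$, a finite sum. The set
$$U_0=\{(ko,\,k\exp(z)o):\ k\in K,\ z\in\fn\}\subseteq Y\times M$$
is an open neighborhood of the diagonal copy of $Y$, because $K_0$ normalizes $\fn$.

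\begin{proposition}\label{prop:banach}
\begin{description}
\item[\rm(a)] $\Pi C^\bullet$ is a finite complex of Banach spaces whose elements extend to $U_0$.
\item[\rm(b)] If $q<r$ and $R$ is large, then $\Pi$ induces the identity on $H^q(Y,\cE)$. Moreover $H^q(Y,\cE)\cong Z^q(E)$.
\end{description}
\end{proposition}

\begin{proof}
(a) Evaluation at $s=o$ maps $\Hom_K(V(\nu),C^k)$ injectively into
$$\Hom_{K_0}\big(V(\nu)\otimes\Lambda^k(\fk/\fk_0),\cE_o\big).$$
The values of these maps are $T$-finite, hence lie in finitely many weight spaces of $V_E$. Conversely, every such map has polynomial values, so it extends by equivariance to a family of forms on $U_0$. As for invariant forms on any homogeneous space, $d$ corresponds to the relative Lie algebra differential. Therefore
\begin{equation}\label{eq:isotypic}
\Pi_\nu C^\bullet\cong V(\nu)\otimes C^\bullet\big(\g_\Delta,\fl_\Delta;\Hom(V(\nu),V_E)\big).
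\end{equation}
This is a complex of Banach spaces of polynomials of bounded degree.

(b) Put $p(t)=\prod_{\gamma_\nu\leq R}(t-\gamma_\nu)$. By Proposition~\ref{prop:finite}, $p(\Omega)$ annihilates $H^q(Y,\cE)$ when $R$ is large. Define a bounded function on $\widehat K$ by $\phi(\nu)=p(\gamma_\nu)^{-1}$ for $\gamma_\nu>R$ and $\phi(\nu)=0$ otherwise. Then $1-\Pi=\phi\cdot p(\Omega)$ on $C^\bullet$, so $1-\Pi$ annihilates $H^q(Y,\cE)$. In particular $H^q(\Pi_\nu C^\bullet)=0$ for $\gamma_\nu>R$, and \eqref{eq:isotypic} gives the last assertion.
\end{proof}

For $q<r$ we identify $Z^q(E)$ with $H^q(Y,\cE)$. This makes it a $\g$-module.

\section{Higher cohomology of homogeneous bundles}\label{sec:3}

We now pass from $Y$ to $M$ by means of the two maps
$$\sigma\colon G\times Y\to M,\quad (g,s)\mapsto gs,\qquad\qquad \pr\colon G\times Y\to G.$$

\begin{proposition}\label{prop:const}
For $q<r$, the sheaf $R^q\pr_*\sigma^{-1}\cE$ on $G$ is locally constant.
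\end{proposition}

\begin{proof}
The sheaf is equivariant under left translations, so we may work near $\1$. Since $Y$ is compact, its stalk at $g$ is $H^q(\{g\}\times Y,\sigma^{-1}\cE)$. Translation by $g^{-1}$ identifies this stalk with $H^q(Y,\cE)=H^q(C^\bullet)$. Choose $\Pi$ as in Proposition~\ref{prop:banach}(b).

Let $S$ be an open neighborhood of $\1$ with $(s,gs)\in U_0$ for all $g\in S$ and $s\in Y$. The inverse image of $\cD^\bullet_Y$ under $(g,s)\mapsto(s,gs)$ is a resolution of $\sigma^{-1}\cE$. Elements of $\Pi C^\bullet$ are defined on $U_0$, so they give sections of this resolution over $S\times Y$. We obtain a morphism from the constant sheaf $H^q(\Pi C^\bullet)$ on $S$ to $R^q\pr_*\sigma^{-1}\cE$. On the stalk at $g$ it sends $[\omega]$ to $[\omega^g]=[\Pi\omega^g]$, where
$$\omega^g(s,m)=g^{-1}\omega(s,gm).$$
So it suffices to show that the chain map $\tau_g\colon\omega\mapsto\Pi\omega^g$ of $\Pi C^\bullet$ is invertible for all $g$ near $\1$.

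Give $\fn$ a $K_0$-invariant norm and fix a small $\varepsilon>0$. Using the trivialization in the chart (F1), put
$$|\omega|=\sup\big\{\|(k^{-1}\omega)(o,\exp(z)o)\|:\ k\in K,\ \|z\|\leq\varepsilon\big\}.$$
This is a Banach norm on $\Pi C^k$, because the polynomials involved have bounded degree. The projection $\Pi$ acts by convolution in $k$, so $|\Pi\omega'|\leq c|\omega'|$ for every form $\omega'$ defined near the set in question, with $c$ independent of $\omega'$.

Let $\omega\in\Pi C^k$, $f=(k^{-1}\omega)(o,\cdot)$ and $h=k^{-1}gk$. Then $(k^{-1}\omega^g)(o,\cdot)=h^{-1}f$. Write $h\exp(z)=\exp(z')p$ with $z'\in\fn$ and $p\in P$, so that
$$(h^{-1}f)(z)=\rho(p)^{-1}f(z').$$
Here $z'$ and $\rho(p)$ are holomorphic in $(h,z)$, hence Lipschitz near $(\1,0)$. So, if $\varepsilon$ is small, $z'\to z$ and $\rho(p)\to1$ as $g\to\1$, uniformly for $k\in K$ and $\|z\|\leq\varepsilon$. Since $f$ has bounded degree, its Lipschitz constant on the ball of radius $2\varepsilon$ is at most a fixed multiple of $|\omega|$. It follows that $\|\tau_g-1\|\to0$ as $g\to\1$. By the Neumann series, $\tau_g$ is invertible for $g$ near $\1$.
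\end{proof}

Let $G_*$ be the Banach--Lie group of continuous paths $\gamma\colon[0,1]\to G$ with $\gamma(0)=\1$. It is contractible. The map
$$\pi\colon\widehat Y=G_*\times Y\to M,\qquad(\gamma,s)\mapsto\gamma(1)s,$$
is $G_*$-equivariant, and the orbit map $G_*\to M$ has local sections. So $\pi$ is a locally trivial bundle. Its fibre $\Phi$ is a Banach manifold, and it is the homotopy fibre of $Y\hookrightarrow M$.

\begin{lemma}\label{lem:path}
For $q<r$, restriction to $\{\1\}\times Y$ is an isomorphism $H^q(\widehat Y,\pi^{-1}\cE)\to Z^q(E)$.
\end{lemma}

\begin{proof}
By proper base change and Proposition~\ref{prop:const}, the direct images of $\pi^{-1}\cE$ on $G_*$ are locally constant in degrees below $r$. Since $G_*$ is contractible, they are constant and have no higher cohomology. Now apply the Leray spectral sequence.
\end{proof}

\begin{theorem}[Finiteness and Comparison Theorem]\label{thm:main}
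Let $G$ be a connected weakly root graded Banach--Lie group, $P$ a parabolic subgroup with critical degree $r$, and $E$ a holomorphic Banach representation of $P$. Let $M=G/P$ and $q<r$.
\begin{description}
\item[\rm(a)] $H^q(M,\cE)$ is a $\g_\Delta$-module of finite type. Each of its simple constituents occurs in $Z^j(E)$ for some $j\leq q$. In particular, $H^q(M,\cE)=0$ if $Z^j(E)=0$ for all $j\leq q$.
\item[\rm(b)] If $M$ is simply connected, there is a first quadrant spectral sequence of $\g$-modules with
$$E_2^{p,j}=H^j\big(\Phi,H^p(M,\cE)\big),$$
whose abutment in degree $q$ is $Z^q(E)$.
\item[\rm(c)] If $M$ is simply connected, the restriction map $H^q(M,\cE)\to Z^q(E)$ is an isomorphism in each of the following cases:
\begin{description}
\item[\rm(i)] $Z^j(E)=0$ for all $j<q$;
\item[\rm(ii)] $H^j(\Phi,\C)=0$ for $0<j\leq q$.
\end{description}
\end{description}
\end{theorem}

\begin{proof}
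(b) Combine Lemma~\ref{lem:path} with Lemma~\ref{lem:leray} in Appendix~\ref{app:A}. Both are natural with respect to endomorphisms of the sheaf $\cE$, hence compatible with $\g$.

(a) By Proposition~\ref{prop:finite}, the set $\Lambda$ of highest weights occurring in $Z^0(E),\dots,Z^q(E)$ is finite. Consider the class of direct sums of modules $V(\nu)$, $\nu\in\Lambda$. It is closed under subquotients and products, since it consists of the modules annihilated by a certain ideal of finite codimension in $U(\g_\Delta)$. It is also closed under extensions, since these are locally finite and hence semisimple.

Assume first that $M$ is simply connected. Then $\Phi$ is connected, so $E_2^{p,0}=H^p(M,\cE)$. For $p\leq q$, this module has a finite filtration in which one quotient is $E_\infty^{p,0}\subseteq Z^p(E)$ and the others are subquotients of terms $E_2^{p',j}$ with $p'<p$. Each $E_2^{p',j}$ is a product of copies of $H^{p'}(M,\cE)$. By induction on $p$, all $H^p(M,\cE)$ with $p\leq q$ belong to our class.

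In general, the universal cover $\widetilde M$ is the quotient of the universal covering group of $G$ by a connected parabolic subgroup. The modules $Z^j(E)$ are the same for $\widetilde M$. The assertion for $M$ now follows from the Cartan--Leray spectral sequence
$$H^p\big(\pi_1(M),H^j(\widetilde M,\cE)\big)\Longrightarrow H^{p+j}(M,\cE).$$

(c) In case (i), $E_2^{p,j}=0$ for $p<q$, by (a). In case (ii), $E_2^{p,j}=0$ for $0<j\leq q$. In both cases the edge homomorphism in degree $q$ is bijective.
\end{proof}

Since $r\geq1$, the case $q=0$ is always included. There (c) is the isomorphism of \cite[Thm.~3.7]{MNS09}. The next corollary is the higher analog of the constancy of holomorphic functions.

\begin{corollary}\label{cor:trivial}
For $q<r$, the subalgebra $\g_\Delta$ and all root spaces $\g_\alpha$ act trivially on $H^q(M,\cO)$.
\end{corollary}

\begin{proof}
For $E=\C$, all the numbers $c_w$ in Proposition~\ref{prop:finite} vanish. By (A3), only the highest weight $0$ can occur. So $\h$ acts trivially, and hence so does $\g_\alpha=[\h,\g_\alpha]$.
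\end{proof}

\begin{corollary}\label{cor:all}
Let $A$ be a unital Banach algebra which contains $M_d(\C)$ as a unital subalgebra for infinitely many $d$. Let $P$ be a parabolic subgroup of $G=\GL_n(A)_0$, $n\geq2$. Then $H^q(G/P,\cE)$ is a finite sum of weight spaces for every $q\geq0$ and every holomorphic Banach representation $E$ of $P$. For each $q$, all of Theorem~\ref{thm:main} applies with the grading subalgebra $\fsl_{nd}(\C)$, once $nd>q+1$.
\end{corollary}

\begin{proof}
We have $A\cong M_d(A')$, where $A'$ is the centralizer of $M_d(\C)$. Hence $\g=\gl_{nd}(A')$ is weakly $A_{nd-1}$-graded. The new Cartan subalgebra contains the old one, so $P$ is still parabolic. By Lemma~\ref{lem:rank}, $r\geq nd-1$.
\end{proof}

This applies, for instance, to the algebras $B(\ell^p)$, the Calkin algebra, infinite dimensional UHF algebras and factors of type II.

\begin{example}[Sharpness]\label{ex:sharp}
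Let $G=\SL_n(\C[\varepsilon])$ with $\varepsilon^2=0$. This is the tangent group of $\SL_n(\C)$. One of its flag manifolds is the tangent bundle $M=T\bP^{n-1}$. Taylor expansion along the fibres shows that each $H^{n-1}(\bP^{n-1},S^m\Omega^1)$ is a direct summand of $H^{n-1}(M,\cO)$. By Bott's Theorem, these are non-zero and pairwise inequivalent simple modules for $m\geq n$. So finiteness fails in degree $n-1=\rk\Delta$.
\end{example}

\section{Groups of continuous maps}\label{sec:4}

In this section $G_\Delta$ is simple, $X$ is a non-empty compact Hausdorff space, $G=C(X,G_\Delta)_0$, and $P$ is an open subgroup of $G\cap C(X,B)$. By Lemma~\ref{lem:rank}, $r\geq\rk\Delta$.

Let $\cL_\chi$ be the sheaf defined by a holomorphic character $\chi\colon P\to\C^\times$. The derivative of $\chi$ factors through $C(X,\h)$, so it is an $\h^*$-valued Radon measure $\lambda$ on $X$. An integral weight $\mu$ and a point $t\in X$ define the character $\mu^t(p)=\mu(p(t))$, whose measure is $\mu\delta_t$. Let $\rho_\Delta$ be the half sum of the positive roots, and put $w\cdot\mu=w(\mu+\rho_\Delta)-\rho_\Delta$.

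\begin{definition}
The measure $\lambda$ is \emph{regular} if
$$\lambda=\sum_{i=1}^k(w_i\cdot\nu_i)\delta_{t_i}$$
with distinct points $t_i\in X$, elements $w_i\in\cW$ and dominant integral weights $\nu_i$. In this case we put $\ell=\sum_i\ell(w_i)$ and write $\chi=\eta\prod_i(w_i\cdot\nu_i)^{t_i}$, where $\eta$ is a character of $\pi_0(P)$.
\end{definition}

\begin{theorem}[Bott's Theorem for mapping groups]\label{thm:maps}
Let $q<\rk\Delta$. If $\lambda$ is not regular, then $H^q(M,\cL_\chi)=0$. If $\lambda$ is regular, there is an isomorphism of $G$-modules
$$H^q(M,\cL_\chi)\cong V(\nu_1)\otimes\cdots\otimes V(\nu_k)\otimes H^{q-\ell}(M,\cL_\eta),$$
where $g\in G$ acts on $V(\nu_i)$ through $g(t_i)$. In particular, the left hand side vanishes for $q<\ell$. For $\eta=1$ and $q=\ell$ it is the irreducible module $\bigotimes_iV(\nu_i)$.
\end{theorem}

The root spaces generate $\g$. By Corollary~\ref{cor:trivial}, $\g$ therefore acts trivially on the last factor when $\eta=1$.

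\subsection*{Localization on Borel sets}

Let $\cB(X)$ be the algebra of bounded Borel functions on $X$. For finite dimensional $E$, we extend the action of $\g=C(X)\otimes\g_\Delta$ on $\cE$ to $\widehat\g=\cB(X)\otimes\g_\Delta$.

Let $f$ be a local section and $\xi\in\g_\Delta$. The map $a\mapsto((a\otimes\xi)f)(g)$ is an $E$-valued measure on $X$, depending holomorphically on $g$. For $a\in\cB(X)$, define $((a\otimes\xi)f)(g)$ by integrating $a$ against this measure. This is an endomorphism of $\cE$, natural in $E$. Conjugation by $g\in G$ transforms these operators according to the pointwise adjoint action.

To check the commutation relations, approximate $a,a'\in\cB(X)$ weak-$*$ by bounded nets of continuous functions. Then $((a\otimes\xi)(a'\otimes\xi')f)(g)$ is an iterated limit of values of a bounded bilinear form on $C(X)$. Every bounded operator $C(X)\to C(X)^*$ is weakly compact \cite{Gr53}, so the order of the two limits does not matter. Passing to the limit in the relations of $\g$ gives those of $\widehat\g$. For $\cE=\cL_\chi$ we also have
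\begin{equation}\label{eq:evalb}
(\xi f)(\1)=\lambda(\xi)f(\1),\qquad\xi\in\cB(X)\otimes\fb.
\end{equation}

For a Borel set $S\subseteq X$, put $\g^S=1_S\otimes\g_\Delta$ and $\h^S=1_S\otimes\h$. Let $\mathfrak Z^S$ be the center of $U(\g^S)$, and let $\zeta_\mu$ be the central character of a module of highest weight $\mu$.

\begin{lemma}\label{lem:integrable}
For $q<r$, the spaces $H^q(M,\cL_\chi)$ and $H^q(Y,\cL_\chi)$ are sums of finite dimensional $\g^S$-modules.
\end{lemma}

\begin{proof}
Both spaces are $\widehat\g$-modules with finitely many $\h$-weights. The root vectors of $\g^S$ shift these weights, hence act nilpotently. A module over a semisimple Lie algebra on which all root vectors act nilpotently is locally finite.
\end{proof}

\begin{lemma}\label{lem:atomic}
If $H^q(M,\cL_\chi)\neq0$ for some $q<r$, then $\lambda$ is a finite sum of point masses with integral weights as coefficients.
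\end{lemma}

\begin{proof}
Fix a Borel set $S$ and write $V=V_{\C_\chi}$. We first show that $\h^S$ is diagonalizable on $V$, with weights in $\lambda(S)+\Z\Delta$.

Consider products $D$ of elements $a_i\otimes e_{\alpha_i}$, where $e_{\alpha_i}$ is a positive root vector and each $a_i\in\cB(X)$ vanishes either on $S$ or outside $S$. The functionals $f\mapsto(Df)(\1)$ separate the points of $V$. Each $D$ has a weight $\beta\in\Z\Delta$ under $\ad\h^S$, and \eqref{eq:evalb} gives
$$(Dhf)(\1)=(\lambda(S)-\beta)(h)\,(Df)(\1),\qquad h\in\h^S.$$
On a fixed $\h$-weight space of $V$, only those $D$ with one particular value of $\sum_i\alpha_i$ contribute. So only finitely many $\beta$ occur there, which proves our claim.

The positive root vectors of $\g^S$ act locally nilpotently on $V$, by \eqref{eq:weights}. Each vector of $V$ therefore generates a $\g^S$-module in the Bernstein--Gelfand--Gelfand category. It is annihilated by a finite product of ideals $\ker\zeta_\mu$ with $\mu\in\lambda(S)+\Z\Delta$.

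The algebra $\mathfrak Z^S$ commutes with $K$, so it acts on the complexes \eqref{eq:isotypic} through its action on $V$. Hence each class in $H^j(Y,\cL_\chi)$, $j<r$, is also annihilated by such a product. By Theorem~\ref{thm:main}(a), one of these groups is non-zero. By Lemma~\ref{lem:integrable}, some $\zeta_\mu$ with $\mu\in\lambda(S)+\Z\Delta$ is then the central character of a finite dimensional module. Thus $\lambda(S)$ is integral.

This holds for all $S$, so the coordinates of $\lambda$ are integer valued Radon measures. Their variations are integer valued too. By regularity, every point in the support of a variation has mass at least $1$. So the support of $\lambda$ is finite.
\end{proof}

\begin{lemma}\label{lem:center}
For $t\in X$, the algebra $\mathfrak Z^{\{t\}}$ acts on the sheaf $\cL_\chi$ by the character $\zeta_\mu$, where $\mu=\lambda(\{t\})$. If $\mu+\rho_\Delta$ is singular, then $H^q(M,\cL_\chi)=0$ for $q<r$.
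\end{lemma}

\begin{proof}
Let $D\in\mathfrak Z^{\{t\}}$. By \eqref{eq:evalb} and the definition of the Harish-Chandra homomorphism, $(Df)(\1)=\zeta_\mu(D)f(\1)$. The group $G$ acts on $\g^{\{t\}}$ by inner automorphisms, so $D$ commutes with $G$. Hence $Df=\zeta_\mu(D)f$. The second assertion follows from Lemma~\ref{lem:integrable}.
\end{proof}

\subsection*{Wall crossing}

\begin{proof}[Proof of Theorem~\ref{thm:maps}]
The vanishing for non-regular $\lambda$ follows from Lemmas~\ref{lem:atomic} and~\ref{lem:center}. For regular $\lambda$ we remove the points $t_i$ one at a time. Fix $t\in X$ and a character $\chi'$ whose measure has no atom at $t$. For an integral weight $\mu$, write $\cL(\mu)=\cL_{\chi'\mu^t}$. It suffices to prove that, for $q<r$ and dominant $\nu$,
\begin{equation}\label{eq:bott}
H^q(M,\cL(w\cdot\nu))\cong V(\nu)\otimes H^{q-\ell(w)}(M,\cL(0)).
\end{equation}

Let $F$ be a finite dimensional $G_\Delta$-module, on which $G$ acts through evaluation at $t$. The homogeneous sheaf $F\otimes\cL(\mu)$ has a filtration with quotients $\cL(\mu+\xi)$, where $\xi$ runs through the weights of $F$, and lower weights occur in subsheaves. By Lemma~\ref{lem:center}, it is a finite direct sum of generalized eigensheaves for $\mathfrak Z^{\{t\}}$, and this decomposition is $G$-invariant. The summand for $\zeta_\nu$ is filtered by those $\cL(\mu+\xi)$ with $\mu+\xi\in\cW\cdot\nu$.

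First take $F=V(\nu)$ and $\mu=0$. Every weight $\xi\neq\nu$ of $F$ satisfies $|\xi+\rho_\Delta|<|\nu+\rho_\Delta|$, so the summand for $\zeta_\nu$ is $\cL(\nu)$. By Lemmas~\ref{lem:integrable} and~\ref{lem:center}, $\g^{\{t\}}$ acts trivially on $H^q(M,\cL(0))$. Hence all of $V(\nu)\otimes H^q(M,\cL(0))$ has central character $\zeta_\nu$. This proves \eqref{eq:bott} for $w=1$.

Now let $s=s_j$ be a simple reflection with $\ell(ws)>\ell(w)$. Put $\kappa=-\varpi_j$, so that $\kappa+\rho_\Delta$ is dominant with stabilizer $\{1,s\}$. Take $F=V(\nu-\kappa)$ and $\mu=w\cdot\kappa$. If $\mu+\xi=wu\cdot\nu$ with $u\in\cW$, then
$$|\nu-\kappa|\geq|\xi|=|u(\nu+\rho_\Delta)-(\kappa+\rho_\Delta)|\geq|\nu-\kappa|.$$
Since $\nu+\rho_\Delta$ is regular, equality on the right holds exactly for $u\in\{1,s\}$. For these $u$, the weight $\xi=wu(\nu-\kappa)$ is extremal and has multiplicity one. As $ws\cdot\nu<w\cdot\nu$, the summand $\Theta$ for $\zeta_\nu$ fits into an exact sequence
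$$0\to\cL(ws\cdot\nu)\to\Theta\to\cL(w\cdot\nu)\to0.$$
By Lemma~\ref{lem:center}, $F\otimes\cL(w\cdot\kappa)$ has no cohomology in degrees below $r$, and the same holds for its summand $\Theta$. Therefore
$$H^{q-1}(M,\cL(w\cdot\nu))\cong H^q(M,\cL(ws\cdot\nu))\qquad\text{for }q<r,$$
and \eqref{eq:bott} follows by induction on $\ell(w)$. The last assertion of the theorem holds because $H^0(M,\cO)=\C$, by Corollary~\ref{cor:trivial}.
\end{proof}

\section{The Grassmannian of a Hilbert space}\label{sec:5}

Let $H$ be a separable infinite dimensional Hilbert space and $G=\GL(H)$. Let $M$ be the manifold of closed subspaces of infinite dimension and codimension. Then $M=G/P$, where $P$ is the stabilizer of a subspace $S_0$. By Kuiper's Theorem \cite{Kui65}, $G$ and $P$ are contractible, so $M$ is weakly contractible. The tautological bundles $\cS$ and $\cQ$ fit into exact sequences
\begin{equation}\label{eq:taut}
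0\to\cS\to H\to\cQ\to0,\qquad0\to\cQ^*\to H^*\to\cS^*\to0.
\end{equation}
All tensor products of Hilbert spaces below are Hilbert tensor products. We write $\bS_\alpha$ for the Schur functor of a partition $\alpha$.

By the Kirillov--Olshanski Theorem (see \cite{Ne13}), the irreducible strongly continuous unitary representations of $\mathrm U(S_0)\times\mathrm U(S_0^\perp)$ are exactly the fibres of the bundles
$$\cE_{\alpha\beta\gamma\delta}=\bS_\alpha\cQ\otimes\bS_\beta\cQ^*\otimes\bS_\gamma\cS\otimes\bS_\delta\cS^*.$$

\begin{theorem}[Borel--Weil--Bott Theorem for $\GL(H)$]\label{thm:hilbert}
\begin{description}
\item[\rm(a)] For every Banach space $F$, we have $H^0(M,\cO^F)=F$ and $H^q(M,\cO^F)=0$ for all $q>0$.
\item[\rm(b)] If $\beta$ or $\gamma$ is non-empty, then $H^q(M,\cE_{\alpha\beta\gamma\delta})=0$ for all $q\geq0$.
\item[\rm(c)] If $\beta$ and $\gamma$ are empty, then $H^0(M,\cE_{\alpha\beta\gamma\delta})=\bS_\alpha H\otimes\bS_\delta H^*$, and all higher cohomology vanishes.
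\end{description}
\end{theorem}

\subsection*{The Zuckerman modules}

Fix $m\geq1$. Write $H=\C^{2m}\otimes H'$, with $S_0$ corresponding to the last $m$ coordinates, and put $A=B(H')$. Then $\g=\gl_{2m}(A)$, $\g_\Delta=\fsl_{2m}(\C)$ and $r\geq2m-1$. The algebra $\fn\cong M_m(A)$ is the upper right block. The lower right block is $\fa=\gl_m(A)=B(S_0)$.

\begin{lemma}\label{lem:zuck}
\begin{description}
\item[\rm(a)] For a Banach space $F$ with trivial action, the natural map $H^q(Y,F)\to H^q(Y,\cO^F)$ is bijective for $q<m$.
\item[\rm(b)] Let $E=S_0^{\otimes i}\otimes(S_0^*)^{\otimes j}\otimes F$, where $i>0$ and $F$ is a Hilbert space with trivial action. Then $Z^q(E)=0$ for $q<m-j$.
\end{description}
\end{lemma}

\begin{proof}
We treat both cases together, with $i=j=0$ and $E=F$ in (a). Put $k=j-i$.

{\bf Step 1: The possible constituents.} The weights of $E$, and hence those of $Z^q(E)$, are represented by integer vectors with coordinate sum $-k$. For the weights of $E$ the first coordinate is $0$. An element of $\cW^P$ of length at most $q<m$ does not involve $s_1$. So Lemma~\ref{lem:rank} allows us to take $y_w=\check\varpi_1$ in Proposition~\ref{prop:finite}. Every highest weight $\nu$ of $Z^q(E)$ then has $\nu_1\leq0$. Consequently $Z^q(E)=0$ if $k<0$, and otherwise $V(\nu)$ occurs in the $k$-th tensor power of the space $(\C^{2m})^*$ of row vectors. It remains to study
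$$\cC^\bullet=C^\bullet\Big(\g_\Delta,\fl_\Delta;\Hom\big(((\C^{2m})^*)^{\otimes k},V_E\big)\Big).$$

{\bf Step 2: The differential.} Represent elements of $\g_\Delta/\fl_\Delta$ by matrices $\xi=\left(\begin{smallmatrix}0&\eta\\ \theta&0\end{smallmatrix}\right)$. Such a matrix acts on $f\in V_E$ by
$$(\xi f)(z)=f'(z)(z\theta z-\eta)+\rho(\theta z)f(z),$$
where $\rho$ also denotes the representation of $\fa$ on $E$. We regard a cochain as an $E$-valued polynomial in the commuting variable $z\in M_m(A)$ and the anticommuting variables $\eta,\theta\in M_m(\C)$, which is also linear in each of $k$ rows $v_s=(v_s',v_s'')$. Brackets of the matrices $\xi$ lie in $\fl_\Delta$. Hence $d$ is the sum of $\rho(\theta z)$ and the odd derivation with
$$dz=z\theta z-\eta,\qquad dv_s'=v_s''\theta,\qquad dv_s''=v_s'\eta,\qquad d\eta=d\theta=0.$$
The scalar matrices act trivially on the cochains. So $\fl_\Delta$-invariance means invariance under $\GL_m(\C)\times\GL_m(\C)$.

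{\bf Step 3: Invariant theory.} The first factor $\GL_m(\C)$ acts trivially on $E$, on $A$ and on the $v_s''$. It acts on the column vectors in $z$ and $\eta$, and on the row vectors in $\theta$ and the $v_s'$. A cochain of degree $n$ involves at most $n+k$ such row vectors. By the fundamental theorems of invariant theory, the invariant multilinear forms in $N\leq m$ columns and $N$ rows have the $N!$ complete contractions as a basis, and there are no invariants if the two numbers differ.

We apply this after polarization. For $n+k\leq m$, it shows that the invariant cochains of degree $n$ are exactly the continuous polynomials, subject to no relations, in the odd variable $\psi=\theta z\in\fa$ and the even variable $\kappa=\theta\eta\in M_m(\C)$ which are linear in each triple $(b_s,\,v_s'',\,v_s'\eta)$. Here
$$b_s=v_s'z+v_s''\in A^m=B(S_0,H').$$
In these variables, $d$ is the sum of $\rho(\psi)$ and the derivation with
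$$d\psi=\kappa-\psi^2,\quad d\kappa=0,\quad db_s=b_s\psi,\quad dv_s''=v_s'\eta,\quad d(v_s'\eta)=v_s''\kappa.$$

{\bf Step 4: A filtration.} Give $\kappa$ the weight $2$, each $v_s'\eta$ the weight $1$, and all other variables the weight $0$. This defines a filtration which is finite in each degree. In the associated graded complex, only $\rho(\psi)$, $d\psi=-\psi^2$ and $db_s=b_s\psi$ survive. These are the terms of the Chevalley--Eilenberg differential of $\fa$. In degrees up to $m-k$, the graded complex therefore consists of the invariants of the second factor $\GL_m(\C)$ in a direct sum of shifted complexes
$$U\otimes C^\bullet\big(\fa,\Mult^{k'}(B(S_0,H'),E)\big),\qquad 0\leq k'\leq k,$$
where $U$ is a finite dimensional $\GL_m(\C)$-module and $\Mult^{k'}$ denotes bounded $k'$-linear maps. Passing to invariants is exact.

In case (b), these complexes are acyclic by Lemma~\ref{lem:whitehead}. Hence $H^q(\cC^\bullet)=0$ for $q<m-k$, which proves (b).

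In case (a), the cochains not involving $\psi$ form the subcomplex $C^\bullet(\g_\Delta,\fl_\Delta;F)$ of $K$-invariant $F$-valued forms on $Y$. It computes $H^*(Y,F)$. By Lemma~\ref{lem:swindle}, the quotient complex is exact in degrees below $m$. This proves (a).
\end{proof}

\subsection*{The cohomology of the tensor bundles}

\begin{proof}[Proof of Theorem~\ref{thm:hilbert}]
(a) Let $\cF=\cO^F/F$ be the quotient by the constant sheaf. Since $G_*$ is contractible, $H^*(\widehat Y,F)=H^*(Y,F)$. By Lemmas~\ref{lem:path} and~\ref{lem:zuck}(a), it follows that $H^q(\widehat Y,\pi^{-1}\cF)=0$ for $q<m-1$. If $p$ is minimal with $H^p(M,\cF)\neq0$, then Lemma~\ref{lem:leray} gives $H^p(M,\cF)\cong H^p(\widehat Y,\pi^{-1}\cF)$. So $p\geq m-1$. As $m$ is arbitrary, $\cF$ has no cohomology at all. Thus $H^*(M,\cO^F)=H^*(M,F)$, and $M$ is weakly contractible.

(b) Let $m\to\infty$ in Lemma~\ref{lem:zuck}(b) and apply Theorem~\ref{thm:main}(a). This shows that $\cS^{\otimes i}\otimes(\cS^*)^{\otimes j}\otimes F$ has no cohomology for $i>0$ and any Hilbert space $F$.

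The sequences \eqref{eq:taut} split locally, so they remain exact after tensoring. Their middle terms are trivial bundles. By induction on the number of factors $\cQ$ and $\cQ^*$, any tensor product of copies of $\cS,\cS^*,\cQ,\cQ^*$ and a trivial Hilbert bundle has no cohomology, provided it contains a factor $\cS$. Passing to annihilators identifies $M$ with the Grassmannian of $H^*$ and exchanges $\cS$ with $\cQ^*$, and $\cS^*$ with $\cQ$. So the same holds if there is a factor $\cQ^*$. The bundles in (b) are direct summands of such tensor products.

(c) The kernel of the surjection
$$H^{\otimes i}\otimes(H^*)^{\otimes j}\to\cQ^{\otimes i}\otimes(\cS^*)^{\otimes j}$$
has a finite filtration whose quotients are tensor products containing a factor $\cS$ or $\cQ^*$. So this map induces an isomorphism in cohomology. It commutes with $G$ and with the symmetric groups. Now apply (a) and the Young symmetrizers.
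\end{proof}

\begin{remark}
On a finite dimensional Grassmannian, $H^1(\cS\otimes\cQ^*)$ is spanned by the class of the tautological extension. On $M$ this class lies in $H^1(M,B(\cQ,\cS))$, and it is non-zero because $\cS$ has no non-zero sections. By Theorem~\ref{thm:hilbert}(b), the smaller bundle of Hilbert--Schmidt operators has no cohomology. So the answer depends on how the tensor products are completed.
\end{remark}

\appendix

\section{Inverse images on fibre bundles}\label{app:A}

The fibre $\Phi$ may have infinite dimensional homology, and $M$ need not be locally compact. We therefore prove the form of the Leray--Serre spectral sequence that we use.

\begin{lemma}\label{lem:leray}
Let $\pi\colon W\to M$ be a locally trivial bundle of Banach manifolds with simply connected base and fibre $\Phi$. For every sheaf $\cF$ of complex vector spaces on $M$ there is a spectral sequence, natural in $\cF$,
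$$E_2^{p,j}=H^j\big(\Phi,H^p(M,\cF)\big)\Longrightarrow H^{p+j}(W,\pi^{-1}\cF).$$
If $\Phi$ is connected, the edge map $H^p(M,\cF)\to H^p(W,\pi^{-1}\cF)$ is the pullback.
\end{lemma}

\begin{proof}
Call an open set $O\subseteq W$ a \emph{box} if, in some local trivialization, it has the form $U\times D$ with $D$ contractible. By homotopy invariance of sheaf cohomology, $H^*(\pi O,\cF)\cong H^*(O,\pi^{-1}\cF)$. Boxes form a basis of the topology. So the constant sheaf $\C_W$ has a left resolution $\cK_\bullet$ by direct sums of sheaves $\C_O$, extended by zero from boxes. Replacing each $\C_O$ by $\C_{\pi O}$ gives sheaves $\cK_j'$ on $M$ with
$$\Hom(\cK_j,\pi^{-1}\cF)=\Hom(\cK'_j,\cF),$$
naturally in $\cF$. By Yoneda's Lemma they form a complex. Let $\cH_j$ be its homology sheaves.

For injective $\cI$, the sheaf $\pi^{-1}\cI$ is acyclic on boxes, and hence for the functors $\Hom(\cK_j,\cdot)$. If $\cI^\bullet$ is an injective resolution of $\cF$, the double complex $\Hom(\cK'_\bullet,\cI^\bullet)$ therefore computes $H^*(W,\pi^{-1}\cF)$. We obtain a spectral sequence with $E_2^{p,j}=\Ext^p(\cH_j,\cF)$, whose edge map is the pullback.

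In particular, $\Hom(\cH_j,\cI)=H^j(W,\pi^{-1}\cI)$ for all injective $\cI$. So $\cH_j$ does not depend on the choice of $\cK_\bullet$. The construction is compatible with restriction to open subsets of $M$. Over a trivializing open set we may use a resolution pulled back from $\Phi$, and then $\cK_\bullet'$ is a constant complex. Thus $\cH_j$ is locally constant, hence constant. The case where $M$ is a point shows that its stalk $N_j$ satisfies $\Hom(N_j,F)=H^j(\Phi,F)$ for all vector spaces $F$. Finally, $\Ext^p(\cH_j,\cF)=\Hom(N_j,H^p(M,\cF))$.
\end{proof}

\section{Lie algebra cohomology of $B(H)$}\label{app:B}

Let $H$ be a separable infinite dimensional Hilbert space, and let $\fa=B(H)$ with the commutator bracket. Cochains are bounded alternating multilinear maps. The first lemma is a Lie algebra version of the infinite repetition argument in \cite{HM83}. The second is Whitehead's Lemma, with the Casimir tensor replaced by an approximate diagonal in the sense of Johnson \cite{Jo72}.

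\begin{lemma}\label{lem:swindle}
$H^q(\fa,F)=0$ for all $q>0$ and every Banach space $F$ with trivial action.
\end{lemma}

\begin{proof}
Let $u$ be an isometry of $H$ whose range has infinite codimension, and put $\iota_u(a)=uau^*$. We first show that $\iota_u^*$ is the identity on $H^q(\fa,F)$.

For any $m>q$ we can identify $\iota_u$ with the corner embedding $\gl_m(A)\to\gl_{2m}(A)$, where $A\cong B(H)$. By Cartan's formula and complete reducibility, the cohomology of $\gl_n(A)$ is computed by the $\GL_n(\C)$-invariant cochains. In degree $j\leq n$, the invariant $j$-linear forms on $M_n(\C)$ have a basis of trace monomials indexed by the permutations of $j$ letters. This basis is compatible with corner embeddings. Hence $\iota_u^*$ is bijective.

Integrating Cartan's formula shows that conjugation by a unitary $e^{ia}$ acts trivially on cohomology. Since $\iota_u\circ\iota_u=\iota_{u^2}$ is unitarily conjugate to $\iota_u$, the bijection $\iota_u^*$ is idempotent. So it is the identity.

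Now assume that $H^j(\fa,F)=0$ for $0<j<q$ and all $F$. The cochains of $\fa\oplus\fa$ form a double complex, with first page $H^j(\fa,C^p(\fa,F))$. This page vanishes for $0<j<q$, so a class in $H^q(\fa\oplus\fa,F)$ is determined by its restrictions to the two summands.

Choose isometries $u,v$ with orthogonal ranges, and put $\mu(a,b)=uau^*+vbv^*$. For $c\in H^q(\fa,F)$ we obtain $\mu^*c=\pr_1^*c+\pr_2^*c$. The strongly convergent sum $\tau(a)=\sum_{n\geq0}v^nuau^*(v^*)^n$ defines a bounded endomorphism of $\fa$ with $\tau(a)=\mu(a,\tau(a))$. Hence $\tau^*c=c+\tau^*c$, and $c=0$.
\end{proof}

\begin{lemma}\label{lem:whitehead}
Let $E=H\otimes E'$, where $E'$ is a Hilbert tensor product of finitely many copies of $H$ and $H^*$ and a Hilbert space with trivial action. Let $\rho$ be the representation of $\fa$ on $E$, and let $H'$ be a Hilbert space. Let $\fa$ act on $\Mult^k(B(H,H'),E)$ by
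$$(a\phi)(b_1,\dots,b_k)=\rho(a)\phi(b_1,\dots,b_k)+\sum_s\phi(b_1,\dots,b_sa,\dots,b_k).$$
Then $H^q\big(\fa,\Mult^k(B(H,H'),E)\big)=0$ for all $q\geq0$.
\end{lemma}

\begin{proof}
Let $e_{ij}$ be the matrix units for an orthonormal basis of $H$, and put $p_n=\sum_{i\leq n}e_{ii}$. We regard $\mathrm U(n)$ as a subset of $p_n\fa p_n$. Then
$$\int_{\mathrm U(n)}u\otimes u^*\,du=\frac1n\sum_{i,j\leq n}e_{ij}\otimes e_{ji},$$
and this tensor is invariant under $\ad(p_n\fa p_n)$. Let $\rho_1(a)=a\otimes1$ be the action on the first factor of $E$. A cochain is a bounded multilinear map $\omega(a_1,\dots,a_q;b_1,\dots,b_k)$ with values in $E$. Define
$$(h\omega)(a_2,\dots,a_q;b)=\lim_n\int_{\mathrm U(n)}\rho_1(u)\,\omega(u^*,a_2,\dots,a_q;b)\,du,$$
where the limit is a weak limit in $E$ along a free ultrafilter. By Cartan's formula, the value of $(dh+hd)\omega$ is the limit of the integrals of
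\begin{align*}
\rho_1(u)\rho(u^*)\omega(\dots)
&+\sum_t\Big(\rho_1([a_t,u])\,\omega(\dots,u^*,\dots)+\rho_1(u)\,\omega(\dots,[a_t,u^*],\dots)\Big)\\
&+\sum_s\rho_1(u)\,\omega(\dots,b_su^*,\dots).
\end{align*}
In the sums, the displayed argument replaces $a_t$, respectively $b_s$. All terms are bounded uniformly in $n$.

The operator $\int\rho_1(u)\rho(u^*)\,du$ is $\rho_1(p_n)$ plus one contribution from each further factor $H$ or $H^*$. These contributions have norm at most $1$, and they map each basis tensor to a vector of norm at most $n^{-1/2}$. So the operator converges strongly to the identity. Thus $dh+hd=1+\Theta$, where $\Theta$ is a sum of one term for each argument of $\omega$.

Each of these terms vanishes when its own argument is a compact operator. By density, it suffices to check this for $a_t=p_la_tp_l$ and for $b_s=b_sp_l$. In the first case, the integral vanishes for $n\geq l$ by invariance. In the second case it equals
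$$\frac1n\sum_{j\leq l}\sum_{i\leq n}\rho_1(e_{ij})\,\omega(\dots,b_se_{ji},\dots).$$
The summands for different $i$ are orthogonal, so this has norm $O(n^{-1/2})$.

Moreover, each term of $\Theta\omega$ involves only values of $\omega$ in which its own argument has been replaced by a finite rank operator and the other arguments are unchanged. Suppose that $\omega$ vanishes whenever at least $l$ of its arguments are compact. The last two observations show that $\Theta\omega$ then vanishes whenever at least $l-1$ of its arguments are compact. Starting from $l=q+k+1$, where the condition is empty, we obtain $\Theta^{q+k+1}=0$ in degree $q$. So the null-homotopic chain map $1+\Theta$ is invertible, and the cohomology vanishes.
\end{proof}

\end{document}
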